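\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Abel}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Fn}{\mathcal{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\res}{Res}

\title[Step-like NLS solutions on the whole line]{Resolution of a step by the defocusing nonlinear Schr\"odinger equation, uniformly on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

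\begin{document}

\begin{abstract}
We find the long-time behavior of solutions of the defocusing nonlinear Schr\"odinger (NLS) equation that connect two different plane waves, with error bounds that are uniform on the whole line. The result covers every ordering of the Riemann invariants. It holds for the sharp step and for generic smooth step-like data, which need not be analytic and may generate dark solitons. The modulated wave of Whitham theory, with its slow phase, is accurate to order $t^{-1/3+\eps}$ across all edges of rarefaction waves and all harmonic edges of dispersive shocks. At a soliton edge it overlaps with an explicit train of dark solitons, and together the two formulae approximate the solution in $L^\infty(\R)$ to order $t^{-1/7+\eps}$. The proof replaces local parametrices by a pair of dual extremal problems.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns solutions of the defocusing NLS equation
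\begin{equation}\label{nls}
 i\psi_t+\tfrac12\psi_{xx}-|\psi|^2\psi=0
\end{equation}
that approach the plane waves
\begin{equation}\label{pw}
 \psi_k=A_ke^{-2i\vartheta_k},\qquad \vartheta_k=\mu_kx+(\mu_k^2+\tfrac12|A_k|^2)t,\qquad k\in\{L,R\},
\end{equation}
as $x\to-\infty$ and $x\to+\infty$ respectively. They model the decay of a step in an optical fiber or a Bose--Einstein condensate. In hydrodynamic variables \eqref{nls} is a dispersive regularization of gas dynamics, and the Riemann invariants of $\psi_k$ are $\lam_k^\pm=\mu_k\pm|A_k|$. We put $I_k=(\lam_k^-,\lam_k^+)$, which is empty if $A_k=0$. The endpoints of the nonempty intervals are the \emph{branch points}, and we assume that they are distinct. Whitham theory predicts a pattern of plane waves, rarefaction waves and dispersive shock waves (DSWs) that depends on the ordering of the branch points \cite{Bik,El}.

Jenkins \cite{J} proved this prediction for the sharp step with $I_R\subset I_L$ by the Deift--Zhou method \cite{DZ}, and he computed the slow phase that Whitham averaging loses. His five formulae are uniform on closed sectors that avoid four transition speeds. Wang and Yan \cite{WY} treated the sharp step in all six orderings, again sector by sector. Fromm, Lenells and Quirchmayr \cite{FLQ} treated general step-like data when $A_R=0$.

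The transitions have been studied one at a time. For $A_R=0$, Fan, Wang and Zhang \cite{FWZ} describe two Painlev\'e XXXIV zones and a collisionless shock zone; these do not exhaust the line \cite[Remark 1.3]{FWZ}. The train of solitons at the edge of a DSW was found by Khruslov \cite{Kh} for KdV. Bertola and Minakov \cite{BM} used Laguerre polynomials to join it to the elliptic wave for focusing mKdV. For defocusing mKdV with a sharp step, Wang, Wang, Wen and Xu \cite{WWWX} cover a full neighborhood of the soliton edge, and a window of width $O(\sqrt t)$ at the harmonic edge by means of Painlev\'e IV. Each transition needs its own local model, and joining the zones requires each model at large values of its parameters. We know of no result for \eqref{nls} with $I_L\ne I_R$ that is uniform in $x$.

Our goal is such a result, for all orderings and for two classes of initial data.
\begin{enumerate}[(a)]
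\item \emph{The sharp step}: $\psi(x,0)=\psi_L(x,0)$ for $x<0$ and $\psi_R(x,0)$ for $x>0$, with $A_k\ge0$. As in \cite{J,WY}, $\psi$ is the solution given by the Riemann--Hilbert problem.
\item \emph{Generic smooth data}: $\psi(\cdot,0)\in C^\infty(\R)$, and $\psi-\psi_L$, $\psi-\psi_R$ decay at $t=0$ faster than any power, with all derivatives, at $-\infty$ and $+\infty$ respectively. Generic means that the Wronskian $a$ of Section~\ref{sec:scat} does not vanish at the endpoints of $I_L\cap I_R$.
\end{enumerate}
The scattering data are functions $p,q\ge0$ and $r$ on $\R$ with $pq+|r|^2=1$, and finitely many eigenvalues $\kappa\in I_L\cap I_R$ with norming constants $\nu_\kappa>0$. The sharp step has no eigenvalues, and
\begin{equation}\label{stepdata}
 p=\frac{1-|\varsigma_L|^2}{|1-\varsigma_L\varsigma_R|^2},\quad q=1-|\varsigma_R|^2,\quad
 r=\frac{i(\varsigma_L-\bar\varsigma_R)}{1-\varsigma_L\varsigma_R},\qquad
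 \varsigma_k=\frac{A_k}{z-\mu_k+\Lambda_k},
\end{equation}
where $\Lambda_k=\sqrt{(z-\lam_k^-)(z-\lam_k^+)}\sim z$. Functions on $\C^+$ are always evaluated on $\R$ as limits from above.

To state the theorem, let $J=J(\xi)$, for $\xi\in\R$, be the interior of the closure of
\[
 \big(I_L\cap(-\infty,\xi)\big)\cup\big(I_R\cap(\xi,\infty)\big).
\]
It consists of $G\le2$ intervals $J_j=(\alpha_j,\beta_j)$, numbered from the left. They are the spectral \emph{gaps} of the local wave (and are called bands in \cite{J}). Put
\[
 S=\R\setminus J,\qquad S_\pm=\{\lam\in S:\pm(\lam-\xi)>0\},\qquad
 \RR(z)=\prod_j\sqrt{(z-\alpha_j)(z-\beta_j)}\sim z^G .
\]
With $\tau=x/t$, let $\varphi=z^2+\tau z+O(z^{-1})$ be the analytic function on $\C^+$, continuous up to $\R$, that is real on $S$ and has constant real part on each gap. The Whitham equation is
\begin{equation}\label{whit}
 (\RR\varphi')(\xi)=0\ \text{ if }\xi\in S,\qquad \imag\varphi(\xi)=0\ \text{ if }\xi\in J .
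\end{equation}
It has a solution $\xi$ for every $\tau$ (Proposition~\ref{prop:phase}), and we fix one. Define
\begin{equation}\label{D}
 D(z)=\exp\left[\frac{\RR(z)}{\pi i}\int_\R\frac{u(\lam)\,d\lam}{\RR(\lam)(\lam-z)}\right],\quad
 u=\begin{cases}\frac12\log q&\text{on }S_+,\\ -\frac12\log p&\text{on }S_-,\\
 \frac i2(\phi_j-\arg r)+i\pi\,\#\{\kappa:\lam<\kappa<\xi\}&\text{on }J_j.\end{cases}
\end{equation}
Here $\arg r$ is continuous on each gap, and the real slow phases $\phi_j$ solve the linear system $\int_\R\lam^ku\RR^{-1}d\lam=0$, $0\le k<G$. The full phases are
\[
 \Omega_j=\phi_j+2t\re\varphi|_{J_j}.
\]

The case $\xi\in J$ is the \emph{plateau}. There $J=(\lam_L^-,\lam_R^+)=:(\mu-A,\mu+A)$ and $\Omega_1=\phi_1+2\mu x+(2\mu^2+A^2)t$. For $\kappa=\mu+A\cos\omega_\kappa$ with $0<\omega_\kappa<\pi$, the phase and profile of a dark soliton are
\[
 X_\kappa=A\sin\omega_\kappa\,\big(x+(\mu+\kappa)t\big),\qquad \Sigma(y,\omega)=\frac{1+ye^{2i\omega}}{1+y}.
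\]
A \emph{soliton edge} is the point $\lam_*=\lam_R^-$ if it lies in $I_L$, or the point $\lam_*=\lam_L^+$ if it lies in $I_R$. Its speed is $\tau_*=-\mu-\lam_*$. Let $\Delta(x,t)$ be the least of $t$ and the distances $|x-\tau_*t|$, so that $\Delta=t$ if there is no soliton edge.

\begin{thm}\label{thm:main}
Let $\psi$ solve \eqref{nls} with data of class (a) or (b), and let $\eps>0$. The following hold as $t\to\infty$.
\begin{enumerate}[1.]
\item Uniformly for all $x$ with $\Delta(x,t)\ge t^\eps$,
\[
 \psi(x,t)=\psi_{\rm as}(x,t)+O\big(t^\eps\Delta^{-1/3}\big).
\]
Here $\psi_{\rm as}=0$ if $G=0$, and $\psi_{\rm as}=\frac12|J_1|e^{-i\Omega_1}$ if $G=1$ and $\xi\in S$. If $G=2$,
\begin{equation}\label{ell}
 \psi_{\rm as}=\frac{|J_1|+|J_2|}{2}\,\frac{\Theta(0)\,\Theta(2\Abel(\infty)+\Upsilon)}{\Theta(\Upsilon)\,\Theta(2\Abel(\infty))}\,e^{-i\Omega_2},\qquad \Upsilon=\frac{\Omega_1-\Omega_2}{2\pi},
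\end{equation}
where
\[
 \Theta(w)=\sum_{n\in\mathbb Z}e^{2\pi inw-\pi\mathsf kn^2},\qquad
 \mathsf k=\frac{\int_{\beta_1}^{\alpha_2}|\RR|^{-1}d\lam}{\int_{J_2}|\RR|^{-1}d\lam},\qquad
 \Abel(z)=\frac{i\int_{\beta_2}^z\RR^{-1}d\lam}{2\int_{J_2}|\RR|^{-1}d\lam}.
\]
On the plateau, with products over the eigenvalues,
\begin{equation}\label{plat}
 \psi_{\rm as}=Ae^{-i\Omega_1}\prod_{\kappa<\xi}\Sigma(y_\kappa,\omega_\kappa)\prod_{\kappa\ge\xi}\Sigma(y_\kappa,-\omega_\kappa),\qquad y_\kappa=\frac{\hat\nu_\kappa}{4\pi A\sin^2\omega_\kappa},
\end{equation}
where $\hat\nu_\kappa=4\pi^2\nu_\kappa^{-1}|D'(\kappa)|^{-2}e^{2X_\kappa}$ for $\kappa<\xi$ and $\hat\nu_\kappa=\nu_\kappa|D(\kappa)|^2e^{-2X_\kappa}$ for $\kappa\ge\xi$.

\item Let $\lam_*$ be a soliton edge and $\frac13\le\sigma<\frac12$. Uniformly for $|x-\tau_*t|\le t^\sigma$,
\begin{gather}
 \psi(x,t)=Ae^{-i(\phi_1+2\mu x+(2\mu^2+A^2)t)}\prod_{0\le n\le\sqrt t}\Sigma(Y_n,\pm\omega)+O\big(t^{2\sigma-1+\eps}\big),\label{edge}\\
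 Y_n=\frac{c_*\sqrt{2A}\,\sin\omega}{2\pi}\,\frac{n!\,\Gamma(n+\frac32)}{(4A^2t\sin^3\omega)^{2n+3/2}}\,e^{\pm2X_{\lam_*}}.\nonumber
\end{gather}
Here $\omega=\omega_{\lam_*}$, and $D$, $\phi_1$ are taken at $\xi=\lam_*$. The upper signs belong to $\lam_*=\lam_R^-$, with $c_*=\lim_{\lam\uparrow\lam_*}q|D|^{-2}|\lam-\lam_*|^{-1/2}$. The lower signs belong to $\lam_*=\lam_L^+$, with $c_*=\lim_{\lam\downarrow\lam_*}p|D|^{2}|\lam-\lam_*|^{-1/2}$.
\end{enumerate}
In particular, \eqref{edge} for $|x-\tau_*t|\le t^{3/7}$ and $\psi_{\rm as}$ elsewhere approximate $\psi(\cdot,t)$ in $L^\infty(\R)$ with error $O(t^{-1/7+\eps})$. If there is no soliton edge, $\|\psi-\psi_{\rm as}\|_{L^\infty(\R)}=O(t^{-1/3+\eps})$.
\end{thm}

\begin{rem}
In the setting of \cite{J}, the transition speeds $\tau_1,\dots,\tau_4$ correspond to $\xi=\lam_L^+,\lam_R^+,\lam_R^-,\lam_L^-$. Thus the leading order formulae hold uniformly through $\tau_1$, $\tau_2$, $\tau_4$ and as $|\tau|\to\infty$, while \eqref{edge} covers $\tau_3$. The sharp step is scale invariant, so replacing $(x,t)$ by $(x/\hbar,t/\hbar)$ gives the zero-dispersion limit $\hbar\to0$ on the whole line. A separate formula at the soliton edge is to be expected: for mKdV the elliptic wave misplaces the first solitons \cite{KM}.
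\end{rem}

\begin{rem}
The gain is in uniformity and in the class of data. Inside their own regions the papers cited above have smaller errors or correction terms, which we do not recover. The exponent $1/3$ is that of the Painlev\'e corrections in \cite{FWZ}. We do not claim that the exponent $1/7$ is sharp.
\end{rem}

\begin{rem}
We bound $\psi$ from both sides by the energies of two trial functions. A trial function may be made to vanish at the special points of the spectrum at a small cost, so collisions of these points need no separate analysis. Two-sided bounds of this type go back to Prager and Synge \cite{PS}, and dual extremal problems were used for orthogonal polynomials by Widom \cite{W} and by Peherstorfer and Yuditskii \cite{PY}. The positivity we use is that of Zhou's vanishing lemma \cite{Z}. Other departures from the Deift--Zhou scheme are the real-variable method of \cite{Do}, and \cite{Pi}, where local parametrices are replaced by an a priori estimate.
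\end{rem}

\subsection{Organization of the paper}
Section~\ref{sec:mod} solves \eqref{whit} and estimates $\varphi$ uniformly in $\xi$. Section~\ref{sec:scat} sets up the scattering problem, and Section~\ref{sec:models} constructs the outer models. Section~\ref{sec:var} contains the extremal principle and the proof of Theorem~\ref{thm:main}.

Positive constants $c,C$ may depend on the data, $\eps$ and $\sigma$, but not on $x,t,\xi$. We write $f\asymp g$ for $cg\le f\le Cg$. We use $\sigma_3=\operatorname{diag}(1,-1)$, $\theta=xz+tz^2$ and $(u_1,u_2)^\#=(\bar u_2,\bar u_1)$. Let $E$ consist of those points, among $\xi$ and the branch points, that lie in $S$; it contains $\partial J$. Put
\[
 d(z)=\min\{1,\dist(z,E)\},\qquad \varrho(\lam)=\prod_j\Big(1+\frac{|J_j|}{\dist(\lam,\partial J_j)}\Big)^{1/2}.
\]
A function on $S\setminus E$ is \emph{tame} if $|f^{(k)}|\le C_kd^{-C-k}$ for all $k\ge0$, with $C$ independent of $k$. Products and conjugates of tame functions are tame.

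\section{Self-similar modulation}\label{sec:mod}

For $k=0,1$ let $Q_k$ be the real monic polynomial of degree $G+k$ with $Q_k/\RR=z^k+O(z^{-2})$ and $\int_{J_j}Q_k/\RR=0$ for all $j$. Then $\varphi'=(2Q_1+\tau Q_0)/\RR$. Since $Q_0$ has a zero in each gap, it has none on $S$. So for $\xi\in S$, \eqref{whit} determines a unique $\tau=\tau(\xi)$. On the plateau
\begin{equation}\label{platphase}
 \varphi=\RR(z)(z-\xi)+\mu\tau+\mu^2+\tfrac12A^2,\qquad\tau=-\mu-\xi .
\end{equation}
Put $h=\min\{1,\alpha_2-\beta_1\}$ if $G=2$, and $h=1$ otherwise. Because the branch points are distinct, $h$ is small only when $[\beta_1,\alpha_2]$ has the endpoints $\xi$ and $\lam_*$ for a soliton edge $\lam_*$. Both gaps then have length at least $c$.

\begin{prop}\label{prop:phase}
The map $\xi\mapsto\tau(\xi)$ is continuous and $|\tau+2\xi|\le C$, so it is onto. Moreover:
\begin{enumerate}[1.]
\item On $S$, $\varphi'$ has the sign of $\lam-\xi$, $|\varphi'|\asymp|\lam-\xi|\varrho$, and $|\varphi^{(k+1)}|\le C_k|\varphi'|d^{-k}$.
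\item On $J$, $\imag\varphi$ has the sign of $\lam-\xi$, and $|\imag\varphi|\ge c|\lam-\xi|\varrho d$.
\item If $h$ is small, $|\tau-\tau_*|\le Ch\log(1/h)$.
\end{enumerate}
\end{prop}

\begin{proof}
On the plateau, item 2 is immediate from \eqref{platphase}. For item 1 write $\varphi'=\RR+(z-\xi)(z-\mu)/\RR$. On $S$ the two terms have the same sign and the second is at least half the first in modulus. The zeros of $\RR\varphi'$ lie in $\bar J$, so logarithmic differentiation gives the bounds on derivatives.

Let $\xi\in S$. The polynomial $\RR\varphi'$ vanishes at $\xi$ and at a point $c_j$ of each gap, so
\begin{equation}\label{prod}
 \varphi'=2(z-\xi)\RR^{-1}\prod_j(z-c_j),\qquad \tau=-2\xi+\sum_j(\alpha_j+\beta_j-2c_j).
\end{equation}
We claim that $\dist(c_j,\partial J_j)\ge c|J_j|$. The point $c_j$ is the mean of $\lam$ over $J_j$ for the weight $|\lam-\xi||\RR|^{-1}\prod_{i\ne j}|\lam-c_i|$. Normalize each factor of this weight to be $1$ at the midpoint of $J_j$. On the middle third of $J_j$ all factors are comparable to $1$, and those with positive exponent are bounded on $J_j$. The factors from the endpoints of the other gap are bounded too, except for the nearer one when $h$ is small. In that case $|\lam-\xi|$ absorbs one of $|\lam-\beta_1|^{-1/2}$ and $|\lam-\alpha_2|^{-1/2}$. So the weight is at most $C(|J_j|/\dist(\lam,\partial J_j))^{1/2}$, and the claim follows.

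Item 1 and the sign in item 2 now follow from \eqref{prod}. We also get $|\varphi'|\asymp|\lam-\xi|\varrho$ on the two ends of $J_j$ of length $c|J_j|/2$. Integration from the nearer endpoint gives item 2 there. It extends to the rest of $J_j$, since $|\imag\varphi|$ has only one critical point in $J_j$.

Let $\xi\to\xi_0$ from outside the plateau, along a sequence for which the $c_j$ converge. If a gap shrinks to a point, its factor in \eqref{prod} tends to $1$. If $h\to0$, so does $(z-\xi)/\sqrt{(z-\beta_1)(z-\alpha_2)}$. The vanishing of the gap integrals passes to the limit, because $|\varphi'|\le C\dist(\lam,\partial J)^{-1/2}$ on $J$. When $h\to0$ this says that $\imag\varphi(\xi_0)=0$. In every case the limit satisfies \eqref{whit} at $\xi_0$, so $\tau(\xi)\to\tau(\xi_0)$. Limits from inside the plateau are read off from \eqref{platphase}.

For item 3 take $\lam_*=\lam_R^-=\xi+h$; the other edge is symmetric. Let $\RR_0$ and $\varphi_0$ be the plateau functions for the same $\tau$. Expansion at infinity gives
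\[
 \varphi'=\Big(\frac{z-\xi}{z-\lam_*}\Big)^{1/2}\Big(\varphi_0'+\frac{Q}{\RR_0}\Big),
\]
where $Q$ is a polynomial with coefficients $O(h)$. Integrating over $J_2=(\lam_*,\lam_R^+)$ yields $|\RR_0(\lam_*)||\tau-\tau_*|=|\int_{J_2}\varphi_0'|=O(h\log(1/h))$.
\end{proof}

\section{Scattering of the step-like data}\label{sec:scat}

Equation \eqref{nls} is the compatibility condition of
\[
 \Phi_x=(-iz\sigma_3+\Psi)\Phi,\quad \Phi_t=\big(-iz^2\sigma_3+z\Psi+\tfrac i2\sigma_3(\Psi_x-\Psi^2)\big)\Phi,\qquad \Psi=\begin{pmatrix}0&\psi\\ \bar\psi&0\end{pmatrix}.
\]
The scattering theory is standard \cite{BFP,FLQ,J}. We normalize the Jost solutions to be bounded at the branch points, which makes the data continuous. Only the following facts are used later.

\begin{prop}\label{prop:scat}
For $t>0$ there is a matrix $m=[\bL,\bR]e^{i\theta\sigma_3}$ of determinant one, analytic in $\C^+$ and continuous up to $\R$ away from the eigenvalues, with these properties.
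\begin{enumerate}[1.]
\item On $\R$, $\ \bR^\#=q\bL-r\bR$ and $\bL^\#=p\bR+\bar r\bL$, where $pq+|r|^2=1$.
\item $p\asymp\min\{1,\dist(\lam,I_L)\}^{1/2}$ and $q\asymp\min\{1,\dist(\lam,I_R)\}^{1/2}$. The functions $p,q,r$ are smooth away from the branch points, and smooth in $|\lam-v|^{1/2}$ on each side of a branch point $v$. On $I_R$, $r$ is real analytic. At infinity $r=O(\lam^{-1})$ and $p,q=1+O(\lam^{-2})$, and these estimates may be differentiated.
\item At an eigenvalue $\bR$ is analytic and $\bL$ has a simple pole, with $\res_\kappa\bL=\frac{i\nu_\kappa}{2\pi}\bR(\kappa)^\#$.
\item $z(m-I)$ is bounded for large $z\in\overline{\C^+}$ and tends to a matrix $m_1$ along nonreal rays. It is traceless, and $(m_1)_{12}=\overline{(m_1)_{21}}=\psi/2i$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Class (b).} We first check global existence. Write $\psi=\psi_b+w$, where $\psi_b$ joins $\psi_L$ to $\psi_R$ by a fixed partition of unity. Then $iw_t+\frac12w_{xx}=Q\psi+|\psi_b|^2w+f$, where $Q=|\psi|^2-|\psi_b|^2$ and $f$ is smooth with compact support in $x$. The time derivatives of $\|w\|_2^2$ and of
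\[
 \int\big(\tfrac12|w_x|^2+\tfrac12Q^2+|\psi_b|^2|w|^2+2\re f\bar w\big)dx
\]
are $O(1+\|w\|_2^2+\|Q\|_2^2)$. By Gronwall's inequality the local $H^1$ solution is global. Smoothness and decay of $w$ persist by the usual weighted energy estimates.

Let $\varsigma_k$ be as in \eqref{stepdata}, with $\bar A_L$ in place of $A_L$. The Jost solutions are fixed by
\begin{align*}
 \Phi_L&=e^{-i\vartheta_L\sigma_3}\big[(1,i\varsigma_L)^T+o(1)\big]e^{-i\Lambda_L(x+(z+\mu_L)t)},&x&\to-\infty,\\
 \Phi_R&=e^{-i\vartheta_R\sigma_3}\big[(-i\varsigma_R,1)^T+o(1)\big]e^{i\Lambda_R(x+(z+\mu_R)t)},&x&\to+\infty .
\end{align*}
They solve Volterra equations whose kernels are entire in $(z,\Lambda_k)$, and all moments of the perturbation converge. So $\Phi_k$ is analytic in $\C^+$ and across $I_k$, is smooth up to $\R$ in the local variable $z$ or $(z-v)^{1/2}$, and has the usual expansion at infinity.

Put $a=\det[\Phi_L,\Phi_R]$, $\bL=\Phi_L/a$ and $\bR=\Phi_R$. The Wronskians
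\[
 q=\det[\bR^\#,\bR]=1-|\varsigma_R|^2,\qquad p=\det[\bL,\bL^\#]=\frac{1-|\varsigma_L|^2}{|a|^2},\qquad r=\det[\bR^\#,\bL]
\]
do not depend on $(x,t)$. Item 1 follows by expanding $\bR^\#$ and $\bL^\#$ in the basis $\bL,\bR$.

By self-adjointness $a\ne0$ in $\C^+$. On $\R$ the quantity $|\Phi_1|^2-|\Phi_2|^2$ equals $1-|\varsigma_L|^2\ge0$ for $\Phi_L$ and $|\varsigma_R|^2-1\le0$ for $\Phi_R$. Hence real zeros of $a$ lie in $\bar I_L\cap\bar I_R$, and by genericity there are finitely many. At such a zero $\Phi_L=\gamma\Phi_R^\#$ for some $\gamma\ne0$, and Green's formula gives $a'(\kappa)=-i\gamma\|\Phi_R\|_2^2$. This is item 3, with $\nu_\kappa=2\pi\|\Phi_R(\cdot,\kappa)\|_2^{-2}$. Items 2 and 4 follow from the properties of $\Phi_k$; on $I_R$ the function $r$ is explicit, since $\bR^\#=-r\bR$.

\emph{Class (a).} At $x=t=0$ the same definitions give \eqref{stepdata} and $a=1-\varsigma_L\varsigma_R$. This has no zeros, since the $\varsigma_k$ lie in the closed lower half disc and the branch points are distinct. Item 2 is explicit. Item 1 is equivalent to the Riemann--Hilbert problem
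\[
 m_+=m_-\begin{pmatrix}p&-\bar re^{-2i\theta}\\ re^{2i\theta}&q\end{pmatrix}\ \text{ on }\R,\qquad m(\infty)=I,
\]
with $m_-=[\bR^\#,\bL^\#]e^{i\theta\sigma_3}$. Up to the normalization of the Jost solutions this is the problem of \cite{J,WY}.

The jump is locally H\"older continuous, has determinant one and tends to $I$, so the $L^2$ problem is Fredholm of index zero \cite{Z}. For a row solution $f$ vanishing at infinity, $0=\re\int f_+f_-^*=\int(p|f_{1-}|^2+q|f_{2-}|^2)$, so $f=0$. Hence $m$ exists, is unique, has the required symmetry and is continuous up to $\R$.

The data are analytic at infinity. For $t>0$ the triangular factors of the jump on the two tails can therefore be moved to rays on which they approach $I$ like a Gaussian. This leaves a diagonal jump $I+O(\lam^{-2})$ and gives item 4, which defines $\psi$. The dressing argument then shows that $\psi$ is a smooth solution of \eqref{nls} for $t>0$.
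\end{proof}

\section{Constructing the outer models}\label{sec:models}

\subsection{The scalar function}
The density $u/\RR$ in \eqref{D} is real. By the Plemelj formula,
\begin{equation}\label{Djump}
 |D|^2=q\ \text{ on }S_+,\qquad |D|^2=1/p\ \text{ on }S_-,\qquad rD/\bar D=e^{i\phi_j}\ \text{ on }J_j .
\end{equation}
The moment conditions give $D=1+D_1/z+o(1/z)$. The function $D$ is analytic at the eigenvalues, with simple zeros at those below $\xi$. Put
\[
 D^\flat=D\prod_{\kappa<\xi}\frac{z-\kappa+i}{z-\kappa}.
\]

\begin{prop}\label{prop:D}
$|D^\flat|^{\pm1}\le Cd^{-C}$ on $\overline{\C^+}$, and $(D^\flat)^{\pm1}$ are tame.
\end{prop}

\begin{proof}
Let $\mathcal G$ be the Green function of the complement of a fixed half-line lying to the right of all branch points. It dominates the Green function of $\C\setminus S$, and $\mathcal G(z,v)=\log^+|z-v|^{-1}+O(1)$ for $v\in\bar I_L\cup\bar I_R$.

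Extend $\log|D^\flat|$ evenly to $\C\setminus S$. Its Laplacian is the measure $-2(\arg D^\flat)'d\lam$ on $J$. By \eqref{Djump} and Proposition~\ref{prop:scat} this density is bounded in $L^{3/2}$, so its Green potential is $O(1)$. The remaining harmonic part has boundary values of modulus at most
\[
 C\Big(1+\sum_v\mathcal G(\cdot,v)\Big),\qquad v\in E\cap(\bar I_L\cup\bar I_R).
\]
By \eqref{D} it is bounded at infinity and grows more slowly than any power at the points of $E$. The Phragm\'en--Lindel\"of principle extends this superharmonic majorant to $\C\setminus S$, which is the first assertion.

On $S$, the $k$th derivative of $\log|D^\flat|$ is $O(d^{-k})$ for $k\ge1$. Schauder estimates on the half disc of radius $d(\lam)/2$ about $\lam\in S$ give $|(\log D^\flat)^{(k)}|\le C_kd^{-k}(1+|\log d|)$. Tameness follows.
\end{proof}

\subsection{Plane and elliptic waves}
\begin{prop}\label{prop:P}
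For any real $\Omega_j$ there is a matrix $P=[\bL^0,\bR^0]=I+P_1/z+O(z^{-2})$ of determinant one, analytic in $\C^+$, such that
\begin{equation}\label{Pjump}
 (\bR^0)^\#=\bL^0\text{ on }S,\qquad (\bR^0)^\#=-e^{i\Omega_j}\bR^0,\quad(\bL^0)^\#=e^{-i\Omega_j}\bL^0\text{ on }J_j .
\end{equation}
For $G=0,1,2$ the number $2i(P_1)_{12}$ equals $0$, $\frac12|J_1|e^{-i\Omega_1}$ and \eqref{ell} respectively. Moreover $|P|^2\le C\varrho$ on $S$, $|P|\le Cd^{-C}$ on $\overline{\C^+}$, and $P$ is tame.
\end{prop}

\begin{proof}
We solve the usual problem on $\C\setminus\bar J$, with jump $\left(\begin{smallmatrix}0&-e^{-i\Omega_j}\\ e^{i\Omega_j}&0\end{smallmatrix}\right)$ on $J_j$. For $G=0$ take $P=I$. Otherwise a diagonal conjugation reduces us to $\Omega_G=0$. With $\gamma=\prod_j\big((z-\beta_j)/(z-\alpha_j)\big)^{1/4}$, set
\[
 P_{11}=\frac{\gamma+\gamma^{-1}}2F_+,\qquad P_{12}=-\frac{\gamma-\gamma^{-1}}{2i}F_-,\qquad
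 F_\pm=\frac{\Theta(0)\,\Theta(\pm\Abel(z)-\Abel(\infty)-\Upsilon)}{\Theta(\Upsilon)\,\Theta(\pm\Abel(z)-\Abel(\infty))},
\]
where $F_\pm$ is replaced by $1$ if $G=1$. Put $P_{21}(z)=\overline{P_{12}(\bar z)}$ and $P_{22}(z)=\overline{P_{11}(\bar z)}$.

The jumps follow from $\gamma_+=i\gamma_-$ on $J$ and the fact that, modulo integers, $\Abel_++\Abel_-$ is $0$ on $J_2$ and $i\mathsf k$ on $J_1$. By Abel's theorem for $\gamma^2-1$, the only pole of $F_\pm$ in $\C\setminus\bar J$ is a pole of $F_-$ at the finite zero of $\gamma-\gamma^{-1}$. Also $\Theta(\Upsilon)>0$. Expansion at infinity gives $(P_1)_{12}$, and Liouville's theorem gives $\det P=1$.

The function $\RR(P_{11}P_{22}+P_{12}P_{21})$ has no jump, so it is a monic polynomial of degree $G$. On $S$ it equals $\RR(|P_{11}|^2+|P_{12}|^2)$, so it has a zero in each $\bar J_j$. Therefore $|P_{11}|^2+|P_{12}|^2\le\varrho$ on $S$. The jumps are unitary, so $\log|P|$ is subharmonic in $\C\setminus S$, and the majorant of the last proof gives $|P|\le Cd^{-C}$. Cauchy's estimates give tameness.
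\end{proof}

\subsection{One soliton on the plateau}\label{sec:sol}
Let $\kappa=\mu+A\cos\omega\in J$ and $\varsigma=A/(z-\mu+\RR)$. The function
\begin{equation}\label{b}
 b(z)=\frac{1-e^{i\omega}\varsigma}{\varsigma-e^{i\omega}},\qquad b(\kappa)=0,\quad b'(\kappa)=\frac1{2A\sin^2\omega},\quad b(\infty)=-e^{-i\omega},
\end{equation}
maps $\C^+$ onto the upper half disc and $J$ onto $(-1,1)$. Given $\hat\nu>0$, put $y=\hat\nu b'(\kappa)/2\pi$ and $s=y/((1+y)b'(\kappa))$. Replace $P$ by $(I+\mathcal N/(z-\kappa))P$, where
\[
 \mathcal Nu=is\,\bL^0(\kappa)^\#\det[\bL^0(\kappa),u]\qquad\text{or}\qquad \mathcal Nu=is\,\bR^0(\kappa)^\#\det[u,\bR^0(\kappa)] .
\]
The matrix $\mathcal N$ is nilpotent, commutes with $\#$, and is bounded uniformly in $y$. So \eqref{Pjump} persists, as do the bounds of Proposition~\ref{prop:P} away from $\kappa$.

When $\Omega_1=0$ the old columns are $(1,i\varsigma)^T/\sqrt{1-\varsigma^2}$ and $(-i\varsigma,1)^T/\sqrt{1-\varsigma^2}$. At $\kappa$ they satisfy $\det[\bL^0,\partial_z\bL^0]=\det[\bR^0,\partial_z\bR^0]=ib'(\kappa)$. It follows that the first choice of $\mathcal N$ leaves $\bL^0$ analytic at $\kappa$ and divides $\bL^0(\kappa)$ by $1+y$, and the second does the same to $\bR^0$. In the two cases the new model satisfies
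\begin{align}
 \res_\kappa\bR^0&=\frac{i\hat\nu}{2\pi}\bL^0(\kappa)^\#,& 2i(P_1)_{12}&=Ae^{-i\Omega_1}\Sigma(y,\omega),\label{solR}\\
 \res_\kappa\bL^0&=\frac{i\hat\nu}{2\pi}\bR^0(\kappa)^\#,& 2i(P_1)_{12}&=Ae^{-i\Omega_1}\Sigma(y,-\omega).\label{solL}
\end{align}

\section{Variational analysis}\label{sec:var}

\subsection{An extremal principle}
Fix $\chi\in\R$ and put $\langle u\rangle=e^{i\chi}u_1+e^{-i\chi}u_2$, so that $\langle u^\#\rangle=\overline{\langle u\rangle}$. All estimates will be uniform in $\chi$. Let $g$ be analytic and zero-free in $\C^+$, with $ge^{-i\theta}=1+g_1/z+o(1/z)$. Assume that $g$ is analytic at the eigenvalues, has simple zeros at those below $\xi$, and is nonzero at the others. Define
\[
 R=\langle\bR\rangle/g,\quad L=g\langle\bL\rangle,\qquad \hat p=p|g|^2,\quad\hat q=q/|g|^2,\quad\hat r=rg/\bar g .
\]
Proposition~\ref{prop:scat} gives
\begin{equation}\label{rel}
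 \bar R=\hat qL-\hat rR,\qquad \bar L=\hat pR+\bar{\hat r}L\qquad\text{on }\R,
\end{equation}
and
\begin{align*}
 \res_\kappa L&=\frac{i\hat\nu_\kappa}{2\pi}\overline{R(\kappa)},&\hat\nu_\kappa&=\nu_\kappa|g(\kappa)|^2,&&\kappa\ge\xi,\\
 \res_\kappa R&=\frac{i\hat\nu_\kappa}{2\pi}\overline{L(\kappa)},&\hat\nu_\kappa&=4\pi^2\nu_\kappa^{-1}|g'(\kappa)|^{-2},&&\kappa<\xi .
\end{align*}
At infinity $R=e^{-i\chi}(1+R_1/z+\cdots)$ and $L=e^{i\chi}(1+L_1/z+\cdots)$, where
\begin{equation}\label{R1}
 R_1=(m_1)_{22}-g_1+e^{2i\chi}\psi/2i,\qquad \imag(R_1+L_1)=0 .
\end{equation}

Call a function $U$, analytic in $\C^+$, \emph{admissible} if it has three properties:
\begin{enumerate}[1.]
\item $U=e^{-i\chi}(1+U_1/z+O(z^{-2}))$ at infinity.
\item $U$ is analytic at the eigenvalues, except for at most simple poles at those below $\xi$.
\item $UL$ is of Hardy class $H^1$ near every other real point.
\end{enumerate}
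With the convention $0/0=0$, define
\begin{gather*}
 \En(U)=\frac{\hat p|U|^2}2+\frac{|\bar U+\hat rU|^2}{2\hat q},\\
 \Fn(U)=\limsup_{\ell\to\infty}\int_{-\ell}^\ell(\En(U)-1)\,d\lam+\sum_{\kappa\ge\xi}\frac{\hat\nu_\kappa}2|U(\kappa)|^2+\sum_{\kappa<\xi}\frac{2\pi^2}{\hat\nu_\kappa}\Big|\res_\kappa U\Big|^2 .
\end{gather*}
The system \eqref{rel} is invariant under the exchange $R\leftrightarrow L$, $\hat p\leftrightarrow\hat q$, $\hat r\leftrightarrow-\bar{\hat r}$. Exchanging also $\chi$ with $-\chi$ and the two kinds of eigenvalues defines dual admissible functions $V$ and dual functionals $\En^*$, $\Fn^*$.

\begin{prop}\label{prop:ext}
For admissible $U$ and dual admissible $V$,
\[
 2\pi\imag(U_1-R_1)\le\Fn(U),\qquad 2\pi\imag(V_1-L_1)\le\Fn^*(V).
\]
\end{prop}

\begin{proof}
We may assume $\En(U)<\infty$ almost everywhere. The real bilinear form associated with $\En$ satisfies $\En(U,R)=\re(UL)$. Where $\hat q>0$ this follows from \eqref{rel} and $\En(U)=(|U|^2+\re\hat rU^2)/\hat q$. Where $\hat q=0$ we have $\bar U=-\hat rU$, so $2\re(UL)=U(L-\hat r\bar L)=\hat pU\bar R$. Hence
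\[
 \En(U)-\re\big((2U-R)L\big)=\En(U-R)\ge0 .
\]
The product $RL$ does not depend on $g$ and is continuous away from the eigenvalues. Cauchy's theorem on a large half disc, indented at the eigenvalues, gives
\[
 \text{p.v.}\!\int_\R\big((2U-R)L-1\big)d\lam=-i\pi(2U_1-R_1+L_1)+i\pi\sum_\kappa\res_\kappa\,(2U-R)L .
\]
By \eqref{R1} the first term on the right has real part $2\pi\imag(U_1-R_1)$. Adding the real part of a residue term to the matching term of $\Fn(U)$ gives $\frac12\hat\nu_\kappa|(U-R)(\kappa)|^2$ or $2\pi^2\hat\nu_\kappa^{-1}|\res_\kappa(U-R)|^2$, which are nonnegative. The second inequality is the dual of the first.
\end{proof}

For a model $P$ of Section~\ref{sec:models} put $R^0=\langle\bR^0\rangle$ and $L^0=\langle\bL^0\rangle$. Their coefficients $R_1^0$, $L_1^0$ satisfy the analogue of \eqref{R1}. Suppose that for every $\chi$ we find $U$ and $V$ with
\begin{equation}\label{goal}
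 \imag U_1=\imag R_1^0,\qquad\imag V_1=\imag L_1^0,\qquad \Fn(U)\le\delta,\qquad\Fn^*(V)\le\delta .
\end{equation}
Then $2\pi|\imag(R_1-R_1^0)|\le\delta$. Varying $\chi$ in \eqref{R1}, we conclude that
\begin{equation}\label{concl}
 |\psi-2i(P_1)_{12}|\le\delta/\pi .
\end{equation}
We also need the energy of the model. By \eqref{Pjump}, $\re R^0L^0$ is $|R^0|^2$ on $S$ and $0$ on $J$. Cauchy's theorem for $R^0L^0-1$ therefore gives
\begin{equation}\label{modelid}
 \lim_{\ell\to\infty}\int_{-\ell}^\ell\big(\mathbf 1_S|R^0|^2-1\big)d\lam=-\mathfrak e .
\end{equation}
Here $\mathfrak e$ is $0$ without a soliton, $\frac12\hat\nu|L^0(\kappa)|^2$ for \eqref{solR}, and $\frac12\hat\nu|R^0(\kappa)|^2$ for \eqref{solL}.

\subsection{The standard trial functions}\label{sec:trial}
Take $g=e^{it\varphi}D$. By \eqref{Djump},
\[
 \hat q=1\text{ on }S_+,\qquad\hat p=1\text{ on }S_-,\qquad\hat r=e^{i\Omega_j}\text{ on }J_j ,
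\]
and $\hat re^{-2it\varphi}$ is tame. Let $P$ be the model of Proposition~\ref{prop:P}. On the plateau, if there are eigenvalues, we add a soliton at the one nearest to $\xi$, with $\hat\nu=\hat\nu_\kappa$, using \eqref{solR} if $\kappa<\xi$ and \eqref{solL} otherwise. Let $\eps$ be small, put
\begin{equation}\label{eta}
 \eta=t^\eps(th)^{-1/3},\qquad\text{and assume that}\quad \eta\le t^{-\eps}.
\end{equation}
In particular $h\ge1/t$. We build $U$ from $R^0$ in three steps, which involve a large integer $N$. Multiplicative constants may depend on $N$, but exponents called $C$ do not. With $T=t+|x|$, a quantity is \emph{negligible} if it is $O(T^{-j})$ for any given $j$ once $N$ is large enough.

\subsubsection*{Step 1: vanishing on $E$.}
For $v\in E$ define $\delta_v>0$ by
\[
 \delta_v\varrho_v(\delta_v)=\eta,\qquad \varrho_v(\delta)=\prod_j\Big(1+\frac{|J_j|}{\dist(v,J_j)+\delta}\Big)^{1/2}.
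\]
This is possible because $\delta\varrho_v(\delta)$ increases from $0$ to $\infty$. For $\delta\le1$ we have $1\le\varrho_v(\delta)\le C(h\delta)^{-1/2}$, and so $c\eta^2h\le\delta_v\le\eta$.

If $v\in[\beta_1,\alpha_2]$ then $\delta_v<h/2$ for large $t$; when $h$ is small this is because $h\varrho_v(h/2)\ge c$. Thus for every $v\in E$ we can choose a sign so that the interval between $v$ and $v\pm\delta_v$ lies in $S$.

Fix a smooth real function $\vartheta$ on $[0,1]$ with mean zero, equal to $N$ near $0$ and to $0$ near $1$. Put
\[
 M_0(\zeta)=\exp\int_0^1\frac{\vartheta(s)\,ds}{\zeta-s},\qquad M(z)=\prod_{v\in E}M_0\Big(\pm\frac{z-v}{\delta_v}\Big),\qquad \mm(z)=\min\Big\{1,\min_{v\in E}\frac{|z-v|}{\delta_v}\Big\}.
\]
The function $M_0$ is real on $\R\setminus[0,1]$, has smooth boundary values, has a zero of order $N$ at $0$, and is $1+O(\zeta^{-2})$ at infinity. Hence $M$ is real on $J$, and
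\begin{equation}\label{M}
 |M^{(k)}|\le C_k\mm^Nd^{-k},\qquad |M-1|\le C\sum_v\min\{1,\delta_v^2|z-v|^{-2}\},\qquad d\ge c\mm/t .
\end{equation}

\begin{prop}\label{prop:cut}
We have $\int_S\varrho|M-1|\,d\lam\le C\eta$ and $\varrho d\ge\eta\mm$ on $\R$. If $\lam\in S$ or $\xi\in S$, then
\begin{equation}\label{key}
 t|\lam-\xi|\varrho d\ge ct^{3\eps}\mm^2 .
\end{equation}
\end{prop}

\begin{proof}
For $\lam\in S$ and $|\lam-v|<s\le1$,
\[
 \varrho(\lam)\le\varrho_v(s)\prod_j\big(1+2s/\dist(\lam,J_j)\big)^{1/2}.
\]
The product has integral $O(s)$ over this set. Indeed, when $G=2$ the function $(\dist(\lam,J_1)\dist(\lam,J_2))^{-1/2}$ has integral $\pi$ over $[\beta_1,\alpha_2]$, and elsewhere on $S$ one of the two distances is at least $c$. For $s\ge\delta_v$ the integral of $\varrho$ is therefore at most $Cs\varrho_v(s)\le C\eta s/\delta_v$. A dyadic sum, using \eqref{M}, gives the first bound; the region $|\lam-v|>1$ contributes $O(\delta_v^2)$.

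If $d=|\lam-v|<1$, then $\varrho d\ge d\varrho_v(d)\ge\eta\min\{1,d/\delta_v\}$. If $d=1$ the second bound is trivial. Finally, if $\lam\in S$ or $\xi\in S$, a point of $E$ lies in the closed interval between them. So $|\lam-\xi|\ge c\eta^2h\,\mm$, and \eqref{key} follows from $th\eta^3=t^{3\eps}$.
\end{proof}

\subsubsection*{Step 2: the reflected wave.}
Fix a smooth function $0\le\upsilon_0\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and let $\upsilon=\upsilon_0(\lam/t)$. Put
\[
 Z=MR^0,\qquad f=-\upsilon\,\bar{\hat r}\,\bar Z\,\mathbf 1_{S_-},\qquad \Gamma=J\cup I_R .
\]
Since $|\hat r|=1$ on $\Gamma$ and $\Gamma\cap S_+=\emptyset$, the function $Z+f$ satisfies the constraint
\begin{equation}\label{constr}
 \bar U+\hat rU=0\quad\text{on }\Gamma .
\end{equation}
It is not analytic, but it is nearly so. Define
\[
 \Pi(z)=\frac1{(z+i)^2D^\flat(z)}\prod_{v\in E}\Big(\frac{z-v}{z-v+i}\Big)^{k_0}.
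\]
We have $\hat p\le Cd^{-C}$ on $\R$, and $\hat q\ge cd$ off $\Gamma$. So the integer $k_0$ can be fixed, independently of $N$, such that
\begin{equation}\label{Pi}
 \En(\Pi w)\le C(1+\lam^2)^{-2}|w|^2\quad\text{whenever $\Pi w$ satisfies \eqref{constr}.}
\end{equation}
Write $f/\Pi=F_++F_-$ with $F_\pm\in H^2(\C^\pm)$.

\begin{prop}\label{prop:osc}
$F_-$ and $F_-'$ are negligible in $L^2(\R)\cap L^\infty(\R)$.
\end{prop}

\begin{proof}
We have $F_-=\frac1{2\pi}\int_0^\infty I(y)e^{-iy\lam}dy$, where
\[
 I(y)=\int_{S_-}(\lam+i)^2\upsilon\,\bar M\,\mathsf a\,e^{i(y\lam-2t\varphi)}d\lam
\]
and $\mathsf a$ is tame. The phase has derivative $y+2t|\varphi'|$. On the support of the integrand $t|\varphi'|d\ge cT^\eps\mm^2$. For $T\le t^3$ this is \eqref{key}. For $T>t^3$ it follows from $t|\lam-\xi|\ge cT$ and $\varrho d\ge\eta\mm$. Also $yd\ge cy\mm/t$.

By Proposition~\ref{prop:phase} and \eqref{M}, each integration by parts gains a factor $C/((y+t|\varphi'|)d)$. The boundary terms vanish because of $M$. We integrate by parts $j+3$ times, and let $\mm^N$ absorb the negative powers of $\mm$. For $N\ge2j+C$ this gives $|I(y)|\le CT^{C-j\eps}(1+y)^{-3}$.
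\end{proof}

\subsubsection*{Step 3: restoring the constraint.}
Dropping $F_-$ violates \eqref{constr} by a negligible amount. The constraint must hold exactly, but we can afford to lose a fixed power of $T$ in repairing it.

\begin{prop}\label{prop:W}
There is $W\in H^\infty(\C^+)$ such that $\hat r\,\Pi W=\overline{\Pi W}$ on $\Gamma$, and $W^{\pm1}$ have norm at most $T^C$ in $C^{1/2}(\R)$.
\end{prop}

\begin{proof}
In $\hat r\Pi/\bar\Pi$ the factor $D^\flat$ cancels. So $\hat r\Pi/\bar\Pi=e^{2it\re\varphi-2i\gamma_0}$ on $\Gamma$, where $\gamma_0$ is bounded in $C^{1/2}$ on each component. We need $\arg W=\gamma_0-t\re\varphi$ modulo $\pi$.

The set $\Gamma$ has at most two components, at distance at least $ch$. On each of them $-\re\varphi$ is nondecreasing, because $\Gamma\cap S_+=\emptyset$. Choose a nondecreasing $\gamma_1$ on $\R$ that equals $-t\re\varphi$ modulo $2\pi$ on $\Gamma$. Take it equal to $0$ to the left of a fixed bounded interval and to a multiple of $2\pi$ to its right. By Proposition~\ref{prop:phase} we can keep its total increase $O(T)$ and its $C^{1/2}$ norm $O(T^2)$. Extend $\gamma_0$ to a bounded function supported in the same interval, with $C^{1/2}$ norm $O(T)$.

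Choose $\lam_j$ with $\gamma_1(\lam_j)=(2j-1)\pi$. There are $O(T)$ such points, at mutual distances at least $cT^{-4}$. Let $B_0$ be the Blaschke product with zeros $\lam_j+iT^{-6}$ and $B_0(\infty)=1$. Then $\gamma_2=\gamma_0+\gamma_1-\arg B_0$ satisfies $|\gamma_2|\le C/(1+|\lam|)$ and $\|\gamma_2\|_{C^{1/2}}\le T^C$. Its Hilbert transform is therefore $O(\log T)$, and has $C^{1/2}$ norm at most $T^C$ by Privalov's theorem. Take
\[
 W=B_0\exp\Big(\frac1\pi\int_\R\frac{\gamma_2(\lam)\,d\lam}{\lam-z}\Big).\qedhere
\]
\end{proof}

The trial function is
\begin{equation}\label{U}
 U=Z+\Pi\,(F_++W\mathcal C),\qquad \mathcal C(z)=\frac1{\pi i}\int_\Gamma\frac{\re(F_-/W)}{\lam-z}\,d\lam .
\end{equation}
On $\R$ we have $U=Z+f+\Pi\mathsf w$, where $\mathsf w=W\mathcal C-F_-$. This is negligible in $L^2(\R)$. By Privalov's theorem it is also negligible uniformly at a fixed distance from the ends of $\Gamma$. Since $\mathsf w/W$ is imaginary on $\Gamma$, the function $\Pi\mathsf w$ satisfies \eqref{constr}, and so does $U$.

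By reflection, $U-Z$ is analytic across $J$. The products $ZL$ and $\Pi L$ are bounded near $E$. Hence $U$ is admissible, and $U_1=R_1^0$.

The dual function $V$ is built in the same way from $L^0$, with $S_+$, $J\cup I_L$ and $1/D^\flat$ in place of $S_-$, $\Gamma$ and $D^\flat$. Duality reverses the sign of $\varphi$, and $\varphi'>0$ on $S_+$, so every step applies.

\subsection{Away from the soliton edges: $\Delta\ge t^\eps$}\label{sec:bulk}
We estimate $\Fn(U)$; the estimate of $\Fn^*(V)$ is its dual. From $\hat p\hat q=1-|\hat r|^2$ we get
\[
 \En(Z+f)=\begin{cases}|Z|^2+\re\hat rZ^2&\text{on }S_+,\\
 |Z|^2+(1-2\upsilon)\re\hat rZ^2+O(\lam^{-2})\mathbf 1_{|\lam|>t}&\text{on }S_-.\end{cases}
\]
The function $\hat rZ^2$ is $M^2e^{2it\varphi}$ times a tame function. Repeated integration by parts and \eqref{key} show that the terms containing it have integral $O(1/t)$. Convergence at infinity comes from the factors $|\lam-\xi|^{-1}$ that are gained.

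By Propositions~\ref{prop:P} and \ref{prop:cut}, $\int_S\big||Z|^2-|R^0|^2\big|\le C\eta$. Since $\En(Z+f)\le C\varrho$ on $S$, \eqref{Pi} and the Cauchy--Schwarz inequality show that $\Pi\mathsf w$ has a negligible effect. With \eqref{modelid} we obtain
\begin{equation}\label{Senergy}
 \limsup_{\ell\to\infty}\int_{-\ell}^\ell\big(\mathbf 1_S\,\En(U)-1\big)d\lam\le-\mathfrak e+C\eta .
\end{equation}

On $J$ the constraint gives $\En(U)=\frac12\hat p|U|^2$. This vanishes on $I_L$. On $J\setminus I_L\subset[\xi,\infty)$ it is, up to a negligible term, at most
\[
 Cd^{-C}\mm^{2N}\exp(-ct|\lam-\xi|\varrho d).
\]
Where \eqref{key} holds, this is $O(1/t)$ for large $N$. That covers all of $J\setminus I_L$ if $\xi\in S$. On the plateau it covers a fixed neighborhood of $\lam_R^+$, where $|\lam-\xi|\ge c$. On the remainder $d\ge c$, and the integral is again $O(1/t)$.

At the eigenvalue included in the model, $\hat\nu_\kappa\le C$ and $M(\kappa)=1+O(\eta)$, so its term in $\Fn(U)$ is $\mathfrak e+O(\eta)$. The other eigenvalues are at distance at least $c$ from $\xi$. Their $\hat\nu_\kappa$ are exponentially small by Proposition~\ref{prop:phase}, and $U$ is analytic and bounded there. So their terms are exponentially small or zero, and their factors in \eqref{plat} are exponentially close to $1$.

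Thus \eqref{goal} holds with $\delta=C\eta$, and \eqref{concl} gives $|\psi-\psi_{\rm as}|\le C\eta$ under the assumption \eqref{eta}. If $\Delta\ge t^\eps$, item 3 of Proposition~\ref{prop:phase} gives $th\ge c\Delta/\log t$. Applying the estimate with $\eps/7$ in place of $\eps$ proves part 1 of Theorem~\ref{thm:main}.

\subsection{The soliton edges: $|x-\tau_*t|\le t^\sigma$}
Take $\lam_*=\lam_R^-$. We use the sets $J$, $S$, $E$ and the function $D$ belonging to $\xi=\lam_*$, together with the phase \eqref{platphase}, in which $\xi=-\mu-\tau$ is within $t^{\sigma-1}$ of $\lam_*$. Now $h=1$ and $\eta=t^{\eps-1/3}$.

Let $b$ be the map \eqref{b} for $\kappa=\lam_*$, and put $\varpi=C_0t^{\sigma-1}$. Choose $C_0$ so that the \emph{window} $\{\lam\in J:-\varpi\le b(\lam)\le0\}$ contains $[\lam_*-2t^{\sigma-1},\lam_*]$. The new feature is that
\[
 w=q|D|^{-2}e^{2t\imag\varphi}
\]
can be large in the window. Near $\lam_*$ the function $D$ is nonzero and H\"older continuous of order $\frac12$. Also $\varpi^{1/2}\le Ct\varpi^2$, since $\sigma\ge\frac13$. So, in the variable $s=b(\lam)$, \eqref{platphase} and \eqref{b} give
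\begin{equation}\label{w}
 w=c_*\sqrt{2A}\,\sin\omega\;e^{2X_{\lam_*}}|s|^{1/2}e^{-4A^2t|s|\sin^3\omega}\big(1+O(t\varpi^2)\big).
\end{equation}

\subsubsection*{The number of solitons.}
For $j\le\sqrt t$ we have $Y_{j+1}/Y_j\asymp(j+1)^2/t^2\le C/t$. If $Y_0<1/t$, then $\int w=O(1/t)$ over the window, and $w$ decays to its left as in the dual bound below. The argument of Section~\ref{sec:bulk} then applies with no soliton and gives \eqref{edge}.

Otherwise let $n$ be the least index with $Y_{n+1}<1/t$. Since $Y_0\le e^{Ct^\sigma}$, we have $n=O(t^\sigma/\log t)$. Moreover $1/t\le Y_n\le Ct$, and $Y_{n-1}\ge ct/n^2$ if $n\ge1$. Hence
\begin{equation}\label{train}
 \prod_{j\le\sqrt t}\Sigma(Y_j,\omega)=e^{2in\omega}\Sigma(Y_n,\omega)+O(t\varpi^2).
\end{equation}

\begin{prop}\label{prop:B}
Let $B(s)=\prod_{k=1}^n\frac{s-s_k}{1-s_ks}$ minimize $\int_{-\varpi}^0B^2w\,ds$ over $s_k\in[-\varpi,0]$, and let $H$ be the minimum. Then $H=2\pi Y_n(1+O(t\varpi^2))$. The $s_k$ are distinct interior points, and they are zeros of
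\[
 K_0(\zeta)=\frac1H\int_{-\varpi}^0\frac{\zeta(1-s^2)}{(\zeta-s)(1-s\zeta)}\,B^2w\,ds .
\]
\end{prop}

\begin{proof}
The denominators of $B$ contribute a factor $1+O(n\varpi^2)$. By \eqref{w} it remains to minimize $\int_0^{y_0}Q^2y^{1/2}e^{-y}dy$, where $y_0\asymp t^\sigma$, over monic $Q$ of degree $n$. The minimizer has its zeros in $[0,y_0]$. On $[0,\infty)$ the minimum is the Laguerre norm $n!\,\Gamma(n+\frac32)$. The two minima differ by at most
\[
 \int_{y_0}^\infty y^{2n+1/2}e^{-y}dy\le C^{n+1}e^{-y_0/2}\,n!\,\Gamma(n+\tfrac32),
\]
and $n=o(y_0)$. This gives $H$.

The derivative of $\int B^2w$ with respect to $s_k$ is
\[
 -2\int_{-\varpi}^0\frac{1-s^2}{(s-s_k)(1-ss_k)}B^2w\,ds .
\]
It is positive at $s_k=0$ and negative at $s_k=-\varpi$. So the minimizer is interior, and the derivative vanishes there, which says that $K_0(s_k)=0$. Suppose a factor $u$ of $B$ occurred twice. Replacing $u^2$ by $(u^2-\delta)/(1-\delta u^2)$ with small $\delta>0$ would change the integral at the rate $2\int B^2w(u^2-u^{-2})\,ds<0$, a contradiction.
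\end{proof}

Regard $B$ and $K_0$ as functions of $z$ through $b$, and take
\[
 g=e^{it\varphi}D\,B(\infty)/B .
\]
Then $\hat p,\hat q$ are unchanged on $S$. On $J$ we have $\hat q=B^2w$ and $\hat r=e^{i\Omega_1}B(\infty)^2$. As the model we use \eqref{solR} with this value of $\hat r$, with $\kappa=\lam_*$ and with $\hat\nu=H/b'(\lam_*)$, so that $y=H/2\pi$. Since $B(\infty)^{-2}=e^{2in\omega}+O(n\varpi)$, \eqref{train} shows that $2i(P_1)_{12}$ equals the main term of \eqref{edge} up to $O(t\varpi^2)$. We also have
\begin{equation}\label{Hb}
 c/t\le H\le Ct,\qquad|L^0(\lam_*)|\le C/(1+H).
\end{equation}

Construct $U$ and $V$ as in Section~\ref{sec:trial}. On $S$ the phase $t\varphi$ is replaced by $t\varphi-\arg B$. The $k$th derivative of $\arg B$ there is $O(n\varrho d^{1-k})$, while $n=o(t)$ and $|\lam-\xi|\ge c$. So the new phase has the same monotonicity and bounds, and \eqref{Senergy} and its dual hold. On $J\setminus I_L$ and at the eigenvalues, the extra factor $|B|^{-2}\le e^{Cn\sqrt d}$ is absorbed by $e^{-2t\imag\varphi}\le e^{-ct\sqrt d}$. It remains to make the window contribute $\mathfrak e=\frac12\hat\nu|L^0(\lam_*)|^2$ to both functionals.

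\subsubsection*{The dual bound.}
The function $V$ is dual admissible, and $\En^*(V)=\frac12B^2w|V|^2$ on $J$. To the left of the window, $|B|\le1$ and $w\le Cd^{-C}e^{-ct|\lam-\lam_*|\sqrt d}$, so this part contributes $O(1/t)$ as before. In the window $V=L^0(\lam_*)(1+O(\eta))+O(\varpi)$ and $d\lam=(1+O(\varpi))\,ds/b'(\lam_*)$. By \eqref{Hb} the window contributes $\mathfrak e+O(\eta+\varpi+H\varpi^2)$. Hence $\Fn^*(V)\le C(\eta+t\varpi^2)$.

\subsubsection*{The direct bound.}
The function $U$ has a pole at $\lam_*$, and $L$ has poles at the zeros of $B$. We therefore use $KU$, where $K=K_0/K_0|_{z=\infty}$. The factor $K$ is $O(z-\lam_*)$ at $\lam_*$, vanishes at the zeros of $B$, and has only a logarithmic singularity at the left end of the window. So $KU$ is admissible.

The kernel of $K_0$ is real for real $\zeta$ and for $|\zeta|=1$. Thus $K$ is real on $\R$ outside the window, and $\En(KU)=K^2\En(U)$ there. On $J\cap I_L$ outside the window $\En(U)=0$. On the rest of $\R$ outside the window, and at the eigenvalues, $K=1+O(\varpi)$.

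At infinity $K=1+K_1/z+O(\varpi z^{-2})$ with real $K_1=O(\varpi)$, so $\imag(KU)_1=\imag R_1^0$. For large $\lam$ we have $\En(U)=1+O(\lam^{-1})$ up to a term negligible in $L^1$, and the odd term $2K_1/\lam$ of $K^2$ drops out of symmetric integrals. So outside the window $K$ changes $\Fn$ by $O(\varpi)$.

In the window $|\imag K_0|=\pi|s|B^2w/H$, and \eqref{constr} gives
\[
 \En(KU)=\frac{2(\imag K)^2|U|^2}{B^2w}=\frac{2\pi^2}{H^2}\,|sU|^2B^2w\,\big(1+O(\varpi)\big).
\]
By \eqref{solR}, $|sU|=\frac H{2\pi}|L^0(\lam_*)|(1+O(\eta))+O(\varpi)$. By \eqref{Hb} the window contributes $\mathfrak e+O(\eta+\varpi+\varpi^2/H)$. Hence $\Fn(KU)\le C(\eta+t\varpi^2)$.

Since $\eta+t\varpi^2=O(t^{2\sigma-1+\eps})$, \eqref{concl} proves \eqref{edge} at $\lam_R^-$. The proof at $\lam_*=\lam_L^+$ is the dual one. There the window is $0\le b\le\varpi$, the weight is $p|D|^2e^{-2t\imag\varphi}$, $g=e^{it\varphi}DB/B(\infty)$, and the model is \eqref{solL}. This reverses the signs of $X_{\lam_*}$ and $\omega$, and completes the proof of Theorem~\ref{thm:main}.

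\begin{thebibliography}{99}

\bibitem{BM} M.~Bertola and A.~Minakov. Laguerre polynomials and transitional asymptotics of the modified Korteweg--de Vries equation for step-like initial data. arXiv:1711.02362.

\bibitem{Bik} R.~F. Bikbaev. Large-time asymptotics of the solution of the nonlinear Schr\"odinger equation with boundary conditions of step type. \emph{Theoret. and Math. Phys.}, 81:1011--1017, 1989.

\bibitem{BFP} G.~Biondini, E.~Fagerstrom, and B.~Prinari. Inverse scattering transform for the defocusing nonlinear Schr\"odinger equation with fully asymmetric non-zero boundary conditions. \emph{Phys. D}, 333:117--136, 2016.

\bibitem{DZ} P.~Deift and X.~Zhou. A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation. \emph{Ann. of Math.}, 137:295--368, 1993.

\bibitem{Do} Y.~Do. A nonlinear stationary phase method for oscillatory Riemann--Hilbert problems. arXiv:0910.2533.

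\bibitem{El} G.~A. El, V.~V. Geogjaev, A.~V. Gurevich, and A.~L. Krylov. Decay of an initial discontinuity in the defocusing NLS hydrodynamics. \emph{Phys. D}, 87:186--192, 1995.

\bibitem{FWZ} E.~Fan, Z.~Wang, and Y.~Zhang. Painlev\'e XXXIV and collisionless shock in the defocusing NLS equation with step-like initial data in the transition regions. arXiv:2606.26911.

\bibitem{FLQ} S.~Fromm, J.~Lenells, and R.~Quirchmayr. The defocusing nonlinear Schr\"odinger equation with step-like oscillatory initial data. arXiv:2104.03714.

\bibitem{J} R.~Jenkins. Regularization of a sharp shock by the defocusing nonlinear Schr\"odinger equation. \emph{Nonlinearity}, 28:2131--2180, 2015.

\bibitem{Kh} E.~Ya. Khruslov. Asymptotics of the solution of the Cauchy problem for the Korteweg--de Vries equation with initial data of step type. \emph{Math. USSR-Sb.}, 28:229--248, 1976.

\bibitem{KM} V.~Kotlyarov and A.~Minakov. Modulated elliptic wave and asymptotic solitons in a shock problem to the modified Korteweg--de Vries equation. arXiv:1304.1703.

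\bibitem{PY} F.~Peherstorfer and P.~Yuditskii. Asymptotic behavior of polynomials orthonormal on a homogeneous set. \emph{J. Anal. Math.}, 89:113--154, 2003.

\bibitem{Pi} M.~Piorkowski. Riemann--Hilbert theory without local parametrix problems: applications to orthogonal polynomials. arXiv:1910.00564.

\bibitem{PS} W.~Prager and J.~L. Synge. Approximations in elasticity based on the concept of function space. \emph{Quart. Appl. Math.}, 5:241--269, 1947.

\bibitem{WWWX} D.-S. Wang, S.~Wang, D.~Wen, and S.-X. Xu. Painlev\'e IV and Laguerre asymptotics for the defocusing mKdV equation in transition regions. arXiv:2612.37310.

\bibitem{WY} D.-S. Wang and P.~Yan. Rigorous asymptotic analysis for the Riemann problem of the defocusing nonlinear Schr\"odinger hydrodynamics. arXiv:2305.12968.

\bibitem{W} H.~Widom. Extremal polynomials associated with a system of curves in the complex plane. \emph{Adv. Math.}, 3:127--232, 1969.

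\bibitem{Z} X.~Zhou. The Riemann--Hilbert problem and inverse scattering. \emph{SIAM J. Math. Anal.}, 20:966--986, 1989.

\end{thebibliography}

\end{document}
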